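# A Short Proof that Nondeterministic Constraint Logic and Sliding Dominoes Are PSPACE-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hearn and Demaine proved that Nondeterministic Constraint Logic is PSPACE-complete on planar AND/OR graphs with protected OR vertices, and deduced that sliding-block puzzles are PSPACE-hard even when every block is a domino. We give a simpler, self-contained proof of these results. A graph with two vertices simulates a Turing machine, and one lemma about monotone circuits turns it into AND and OR vertices. The same lemma, applied to the distributive law, removes all crossings. No quantifier gadgets or half-crossovers are needed. Two tiles, checked by hand, then carry the result over to dominoes, with continuous motion and rotation allowed.

## 1 Introduction

**Motivating Application: Sliding Blocks.** Suppose that rectangles are packed in a rectangular box, and may be translated and rotated as long as they do not overlap. *Sliding Blocks* asks whether a given block can ever move. The *Warehouseman's Problem* asks whether a given packing can be reached. Hopcroft, Schwartz, and Sharir [5] proved the latter PSPACE-hard using blocks of unbounded size. Hearn and Demaine [3] proved both problems PSPACE-hard for 1 × 2 blocks.

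**Hardness Framework.** Their proof goes through Nondeterministic Constraint Logic (NCL), which generalizes the Rush Hour logic of Flake and Baum [1]. It evaluates a quantified Boolean formula using latches and two quantifier gadgets. It then removes crossings with a crossover built from half-crossovers, each verified edge by edge.

Later work offers other starting points. Gopalan et al. [2] reduce Turing machines to 3SAT reconfiguration, which can in turn be reduced to NCL (see [7]); this route does not give planarity. Van der Zanden [10] starts from Wrochna's word reconfiguration problem [11], but relies on the crossover, half-crossover, and latch of Hearn and Demaine.

**A Simpler Route.** We let a vertex impose any monotone constraint on its edges. Two such vertices are enough for PSPACE-hardness, and any vertex may be replaced by a monotone circuit for its constraint. A crossing is just another vertex, with constraint

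(n ∨ s) ∧ (e ∨ w) = (n ∧ e) ∨ (e ∧ s) ∨ (s ∧ w) ∨ (w ∧ n).  (1)

Each term on the right involves two *neighboring* edges, so the right side is a planar circuit.

The main saving is in this treatment of NCL. Our reduction to dominoes is comparable in length to the original one. However, it uses no computer-generated annotations, and it proves that no block can rotate, which [3] only remarks.

Several ingredients are borrowed:

- Our networks are the monotone case of graph orientation problems [6].
- Lemma 1 specializes the faithful expressibility of [2].
- Running a computation in two alternately erased registers follows Hirahara and Ohsaka [4].
- From [3] we take the reading of AND/OR graphs as circuits, the tiled layout, and the idea of an OR block with an L-shaped range. Section 3.3 is essentially their protected OR gadget, written as a formula.

We have not seen the crossover (1) or the tiles elsewhere. We use three standard facts without proof: polynomial-time functions have circuits constructible in polynomial time, NPSPACE = PSPACE [8], and the grid drawing theorem stated in Section 4.2.

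**Roadmap.** Section 2 defines NCL and proves two replacement lemmas. Section 3 proves PSPACE-completeness (Theorem 8). Section 4 treats dominoes (Theorem 12).

## 2 Nondeterministic Constraint Logic

### 2.1 Graph Formulation

An *AND/OR graph* has red edges of weight 1 and blue edges of weight 2. Each vertex is an AND (red, red, blue) or an OR (blue, blue, blue). As in [3], loops and parallel edges are allowed.

A *configuration* is an orientation that gives every vertex incoming weight at least 2. A *move* reverses one edge and must produce another configuration. Two configurations are *connected* if a sequence of moves joins them. An OR is *protected* if it has two edge ends that are not both inward in any configuration.

There are three decision problems.

1. *Configuration-to-edge:* starting from a given configuration, can a given edge be reversed?
2. *Configuration-to-configuration:* are two given configurations connected?
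3. *Edge-to-edge:* given two directed edges, is some configuration containing the first connected to some configuration containing the second?

### 2.2 Monotone Networks

A *network* is a loopless multigraph in which each vertex has a *constraint*, a monotone Boolean function of its edges. An edge counts as true at the end it points to. A configuration is an orientation satisfying every constraint, and the other definitions carry over. A network is *basic* if it uses only the following vertices.

| Vertex | AND | OR | WIRE | SINK | FREE |
|---|---|---|---|---|---|
| Degree | 3 | 3 | 2 | 1 | 1 |
| Constraint | c ∨ (a ∧ b) | a ∨ b ∨ c | a ∨ b | a | true |

**Gadgets.** A *gadget* for a vertex v is a piece of network that takes over the edges of v, its *ports*. An orientation of its inner edges is *legal* if it satisfies all the gadget's vertices. The gadget is *faithful* if, for each fixed orientation of the ports,

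- a legal orientation exists exactly when v is satisfied, and
- any two legal orientations are connected by moves on inner edges.

**Lemma 1.** *Replace a vertex by a faithful gadget. Then the restrictions of the new configurations to the old edges are exactly the old configurations. Two new configurations are connected if and only if their restrictions are.*

**Proof:** The first claim is the first condition of faithfulness. Every new move therefore restricts to an old move or to no change.

Conversely, all extensions of one old configuration are connected, so it suffices to lift each old move once. If the move reverses a port, choose an inner orientation that is legal with this port outward. By monotonicity it is also legal with the port inward. For any other move, any legal inner orientation will do. ∎

So a faithful replacement preserves the answers to all three problems, and other protected ORs stay protected. For example, we may *subdivide* an edge by a WIRE. The WIRE and one endpoint v form a gadget for v with a single inner edge, and this gadget is faithful by monotonicity.

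**Circuits.** Consider a monotone circuit made of two-input gates and two-way splitters. Make its wires into edges, and call a wire *on* if it points forward. Then make the following substitutions:

- An ∧-gate becomes an AND with output c.
- A splitter becomes an AND with input c.
- An ∨-gate becomes an OR.
- The output wire ends at a SINK, and each unused wire ends at a FREE.

The constraint at a gate or splitter now says exactly that an outgoing wire may be on only if the incoming wires that are on make it true.

**Lemma 2.** *A monotone circuit for the constraint of v, with the ports as inputs, is a faithful gadget for v.*

**Proof:** Fix the ports and evaluate the circuit. In a legal orientation, every wire that is on has value true, by induction along the circuit. The SINK forces the output on, so v is satisfied.

Conversely, if v is satisfied, then turning on exactly the true wires is legal. We can reach this orientation from any legal one by turning on the missing true wires in topological order. ∎

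## 3 PSPACE-completeness

### 3.1 Two Vertices

**Reduction.** Fix a deterministic polynomial-space Turing machine and an input. Encode the machine's complete states as m-bit strings. Let σ be the initial state, and assume there is a unique accepting state τ. Let f be the step function, extended to fix halting states and meaningless strings.

Call a string u *good* if iterating f from u reaches τ. Since f(τ) = τ, a string u is good if and only if f(u) is good.

Our network has two vertices P and Q, joined by 4m + 2 edges. An edge is *marked* if it points to P. Two of the edges, e_σ and e_τ, are flags. The others form two *registers* X and Y. Each register has m positions, and each position has a 0-edge and a 1-edge. A register *holds* u if its marked edges are exactly the m edges that spell u.

Vertex P requires both of the following.

- **P1.** In at least one register, every position has a marked edge.
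- **P2.** For each z ∈ {σ, τ}, either e_z is marked or all edges of X that spell z are marked.

Vertex Q requires both of the following.

- **Q1.** No position has two marked edges.
- **Q2.** Either some position has no marked edge, or X and Y hold strings u and v with v ∈ {u, f(u)}.

The constraint of P is a monotone formula in the marked edges. For Q we need a monotone circuit in the *unmarked* edges, and only the test v ∈ {u, f(u)} needs comment. Take any polynomial-size circuit for this test, and push its negations to the inputs by De Morgan's laws. Supply the literal "this bit equals b" by "the (1−b)-edge of this position is unmarked." The test matters only when every position has exactly one marked edge, and then these literals are correct.

For z ∈ {σ, τ}, let C_z be the configuration in which X holds z, no edge of Y is marked, e_z is unmarked, and the other flag is marked.

**Lemma 3.** *If the machine accepts, then C_σ and C_τ are connected. If any configuration with e_σ unmarked is connected to one with e_τ unmarked, then the machine accepts.*

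**Proof:** Starting from C_σ, mark e_σ. Whenever X holds u and Y is empty, we can write f(u) in Y, erase X, write f(u) in X, and erase Y, one edge at a time. If the machine accepts, then X eventually holds τ, and we unmark e_τ.

For the second claim, note that in every configuration some register holds a string, by P1 and Q1. If both do, then by Q2 both strings are good or neither is. A register cannot hold a string both before and after one of its edges is reversed. So each move leaves some held string untouched, and the goodness of the held strings never changes. By P2 and Q1, register X holds σ at the start and τ at the end. Hence σ is good. ∎

Lemma 3 gives hardness for all three problems at once: we ask about (C_σ, e_τ), about (C_σ, C_τ), or about the two unmarked flags. Replacing P and Q by their circuits, we get hardness for basic networks.

### 3.2 Planar Nondeterministic Constraint Logic

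Draw the basic network in the plane with polynomially many crossings, each between two distinct edges. At each crossing, subdivide both edges. Merge the two WIREs into one *crossing vertex* with constraint (n ∨ s) ∧ (e ∨ w), where n, e, s, w are its edges in cyclic order. Merging changes no configurations, and the network is now planar.

```
                n
                |
        ∧-------*-------∧
        | \           / |
        |  `----∨----'  |
        |       |       |
    w---*       ∨--SINK *---e
        |       |       |
        |  ,----∨----,  |
        | /           \ |
        ∧-------*-------∧
                |
                s
```
*Figure 1: The crossover. Each star is a splitter.*

**Lemma 4.** *Figure 1 is a faithful gadget for a crossing vertex.*

**Proof:** Identity (1) and Lemma 2. ∎

### 3.3 Protected OR Graphs

Given an OR with edges a, b, c, attach two new WIREs to it. The first is attached by parallel edges s, s′, and the second by parallel edges t, t′. Place the seven edges in the cyclic order a, s, s′, c, t, t′, b, and change the constraint of the vertex to

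((a ∧ s) ∨ (s′ ∧ c)) ∨ ((c ∧ t) ∨ (t′ ∧ b)).  (2)

**Lemma 5.** *This gadget is faithful for an OR.*

**Proof:** Each WIRE has three states, which form a path: it sends out its first edge, neither edge, or its second edge. The joint states therefore form a 3 × 3 grid. For fixed ports, the left half of (2) holds on a set of full rows, and the right half on a set of full columns. Their union is nonempty exactly when a ∨ b ∨ c holds.

If c is inward, there is at least one row and at least one column. Otherwise there is at most one of each. In both cases the union is connected. ∎

**Theorem 6.** *All three problems are PSPACE-hard for planar basic networks in which every OR is protected.*

**Proof:** After removing the crossings, apply Lemma 5 to each OR, and then apply Lemma 2 to formula (2). This circuit is planar. It is a tree whose leaves occur in the cyclic order of the edges, with one splitter feeding the two adjacent copies of c.

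The new ORs are protected. The inputs of the left one are never both on, because s and s′ are never both on. The same holds for the right one, by t and t′. The middle one has an edge to a SINK, and that edge is never inward.

The network has polynomial size. The given configurations extend in polynomial time, by evaluating circuits or by inspecting gadgets of constant size. ∎

### 3.4 Edge Weights

It remains to color the edges consistently. Replace each AND, with constraint c ∨ (a ∧ b), by a cycle of four ANDs v_a, v_c, v_b, v_d. The cycle edges are red. The blue edges of these vertices are a, c, b, and a new edge d leading to a FREE.

**Lemma 7.** *This gadget is faithful for an AND.*

**Proof:** From any legal orientation, we may point d into v_d and then point both red edges out of v_d. If a is inward, we may then point the edge v_a v_c toward v_c. If a is outward, that edge must already point toward v_a. Treat b likewise. The resulting orientation depends only on the ports, and it is legal exactly when c ∨ (a ∧ b) holds. ∎

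**Theorem 8.** *Configuration-to-edge, configuration-to-configuration, and edge-to-edge are PSPACE-complete, even for planar AND/OR graphs in which every OR is protected.*

**Proof:** Start from Theorem 6. By Lemma 2, replace each WIRE by an OR and a SINK; this OR is protected. Apply Lemma 7 once to each AND, and color all edges outside the new cycles blue.

Give each SINK a red loop, making it an AND whose blue edge must point inward. Give each FREE a blue loop, making it an OR that is always satisfied. This OR is protected, because the two ends of a loop are never both inward. The result is a planar AND/OR graph with the same answers.

For membership, guess the moves one at a time (and, for edge-to-edge, the start), storing only the current configuration. Then apply NPSPACE = PSPACE. ∎

## 4 Application: Sliding Blocks

We reduce from the networks of Theorem 6. Some dominoes will be called *walls*. The others are *movers*, and each has an intended *range*. A packing is *tidy* if every wall is in its place and every mover is unrotated and inside its range. Fractional positions are allowed. Walls are ordinary dominoes, and we prove in Section 4.3 that every motion keeps the packing tidy.

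### 4.1 AND and OR Tiles

```
AND   0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15
  6   ^  ^  <  >  |  <  >  <  >  <  >  |  <  >  ^  ^
  5   v  v  .  -  .  -  .  .  -  .  -  .  -  .  v  v
  4   ^  <  >  <  >  ^  |  |  ^  <  >  <  >  <  >  ^
  3   v  <  >  <  >  v  .  .  v  <  >  <  >  <  >  v
  2   <  >  <  >  <  >  |  |  <  >  <  >  <  >  <  >
  1   ^  ^  ^  .  .  .  .  .  .  .  .  .  .  ^  ^  ^
  0   v  v  v  |  <  >  <  >  <  >  <  >  |  v  v  v

OR    0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15
  6   ^  ^  ^  |  <  >  ^  ^  ^  ^  ^  ^  ^  ^  ^  ^
  5   v  v  v  .  .  .  v  v  v  v  v  v  v  v  v  v
  4   ^  ^  ^  .  .  |  ^  ^  ^  ^  ^  ^  ^  ^  ^  ^
  3   v  v  v  .  .  .  v  v  v  v  v  v  v  v  v  v
  2   <  >  <  >  |  |  <  >  <  >  <  >  <  >  <  >
  1   ^  ^  ^  .  .  .  .  .  .  .  .  .  .  ^  ^  ^
  0   v  v  v  |  <  >  <  >  <  >  <  >  |  v  v  v
```
*Figure 2: The tiles. Cells are named (column, row).*

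In Figure 2, each pair `< >` is a horizontal wall, and each `^` with the `v` below it is a vertical wall. The movers are as follows.

- Each `|` or `-` marks a vertical or horizontal *pin*. Its range is the three cells in line centered on the mark, so it always covers the mark.
- Four horizontal *cars* share the ten dots of row 1.
- The OR tile has two more horizontal movers. The range of H is columns 3–4 of rows 3–4. The range of D is columns 3–4 of rows 4–5, together with the cell (5,5).

A *blank* tile has the same size and consists of horizontal walls.

**Ports and Doors.** The pins marked in rows 0 and 6 are the tile's *ports*, named SW, SE, NW, and NE. A port is *extended* at the outer end of its range, and *retracted* at the inner end.

Tiles are placed side by side in *layers*, with consecutive layers offset by eight columns. Between consecutive layers lies a band of height 2, filled with vertical walls. At each port we replace the two band walls in columns 3–4 or 11–12 by one horizontal mover, a *door*, whose range is that 2 × 2 square. Facing ports share a door.

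A door is *open* for a tile if it lies entirely in the band row farther from that tile. An extended port forces its door open. We may also *plug* a port, by making it a wall in its retracted position and omitting its door.

**Keys and Shafts.** In a tidy packing, the ith car is at most one unit left or right of the ith horizontal wall of row 0. So it always touches that wall along a segment.

The two columns with pins in row 2 are the *shafts*, and the car beneath them is the *key*. A shaft is *raised* if the key overlaps its cell in row 1. This forces every mover in that column fully upward, so the column is covered from row 2 to row 6. At least one shaft is always raised.

**Lemma 9.** *In a tidy packing, the open doors of a tile satisfy*

- *AND tile:* (SW ∧ NW) ∨ (NW ∧ NE) ∨ (NE ∧ SE);
- *OR tile:* SW ∨ NW ∨ SE.

**Proof:** If the key is a full unit to the left, then the first car covers (3,1), so SW is extended; also the left shaft is raised. If the key is a full unit to the right, then SE is extended and the right shaft is raised. Otherwise both shafts are raised.

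In the AND tile, a raised left shaft extends NW, and a raised right shaft extends NE, through the pins of row 5. In the OR tile, two raised shafts force D onto (3,5) and (4,5), which extends NW. ∎

**Lemma 10.** *Each tile has three tidy positions, or* poses, *one for each term in Lemma 9. In a pose, the ports of that term are extended and the others are retracted. The tile can move between consecutive poses whenever the doors of both terms are open.*

**Proof:** In the middle pose, the cars cover columns 4–11, both shafts are raised, and the horizontal pins are pushed away from the shafts.

To reach the first pose, extend SW, slide the key and any cars to its left one unit left, and lower the right shaft. In the AND tile, slide the pins marked at (8,5) and (10,5) left and retract NE. In the OR tile, slide D right and retract NW.

To reach the third pose from the middle one, extend SE, slide the key and the cars to its right one unit right, and lower the left shaft. In the AND tile, slide the pin marked at (5,5) right. In the OR tile, lower H and D with the shaft. Then retract NW. ∎

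### 4.2 Graphs

A port is *spare* if it faces a blank tile and represents no edge. Its door starts open. Setting spare ports to true and plugged ports to false in Lemma 9 gives every vertex we need.

| Vertex | Tile | Edges at | Other ports |
|---|---|---|---|
| AND | AND | NW (edge c), NE, SE | spare |
| protected OR | OR | NW, and the protected pair SW, SE | none |
| WIRE | AND | NW–SE, SW–NE, or NW–NE | spare |
| WIRE | OR | NW–SW | plugged |
| SINK | OR | NW | plugged |
| FREE | blank | any direction | none |

The two remaining WIREs are reflections. The NE–SE WIRE is the mirror image of NW–SW, and the SW–SE WIRE is NW–NE turned upside down.

Every simple planar graph of maximum degree at most 4 can be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths [9]. Draw our network this way, after subdividing parallel edges. Call the directions +x, +y, −x, −y respectively NE, NW, SW, SE.

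Refine the grid by a constant factor, and reroute the edges near each vertex so that they arrive as in the table. Their cyclic order is no obstacle, because two of the edges of an AND or OR are interchangeable.

Next stretch the drawing by (x, y) ↦ (2x, 2Ny), where 0 ≤ x < N, and subdivide the edges at every grid point. The network is now an induced subgraph of the grid. Moreover, each diagonal x + y = k contains at most one vertex that is not a straight WIRE.

Put the tile for (x, y) in layer x + y, at horizontal offset 8(x − y). Each edge then corresponds to one door. Fill the rest of an enclosing box with bands and blank tiles, halving blank tiles at the sides.

If a layer contains an SW–SE WIRE, its other tiles are straight or blank. We then build the whole layer from upside-down tiles and number its rows from the top. Thus, in every tidy packing, *rows 0, 2, and 6 of each layer are covered from one side of the box to the other.*

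### 4.3 Rigidity

A *strut* of a tidy packing p is a sequence of dominoes that some horizontal or vertical line, avoiding all corners, meets consecutively and without gaps. A side of the box may serve as its first or last member.

In any packing close enough to p, the line meets these dominoes in the same order. Rotating a domino by a small angle θ multiplies its chord on the line by 1/cos θ. This has two consequences when both ends of the strut are unrotated:

1. If one end is displaced toward the other, then the other is displaced in the same direction.
2. If neither end is displaced along the line, then no member is rotated or displaced along the line.

**Lemma 11.** *Every continuous motion that starts from a tidy packing stays tidy.*

**Proof:** The tidy packings form a closed set. So it suffices to show that every packing q close enough to a tidy packing p is tidy. All displacements below are from p to q.

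*The frame.* Rows 0, 2, and 6 are struts across the box, so the dominoes in them are neither rotated nor displaced horizontally. Call the walls among them the *frame*.

From the top and from the bottom of each frame wall, a vertical strut leads to another frame wall or to the box. Indeed, by Figure 2, one of the wall's columns has no dot or door before the next row numbered 0, 2, or 6, with two kinds of exception.

- A wall facing two dots of row 1 has a strut through the car that touches it. If this car is the key, the strut continues up a raised shaft.
- The wall above the shafts of an OR tile has this same strut through the key.

A frame wall displaced vertically would therefore displace another in the same direction, and so on until the box is reached. So the frame is fixed.

*The other walls.* Every other wall, and every horizontal pin, lies on one of these dot-free stretches of column between frame walls. Every car also lies on a vertical strut between frame walls. Hence none of them is rotated or displaced vertically.

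From each side of a wall outside the frame, a horizontal strut leads to a wall or to the box. The contact is direct, or passes through one of the following:

- a door;
- the two pins in row 4 of an AND tile;
- H and a pin in column 5 of an OR tile.

In the last case the pin is present because either H lies in row 4 or the right shaft is raised. As before, it follows that all walls are fixed.

*Directions of the movers.* The struts found so far allow each mover only a translation along its range, except possibly D and the pin marked at (5,4) in an OR tile. If the left shaft is raised, then D lies in row 5 on that vertical strut, and the pin lies on the strut through H. Otherwise the right shaft is raised, D lies in columns 3–4, and a horizontal strut between walls passes through D and the pin. So these two movers are restricted in the same way.

*Ends of the ranges.* Suppose a mover is at the end of its range in some direction in p. We claim that in this direction it abuts a wall, a mover that cannot be displaced that way, or another mover at the end of its range.

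This is immediate from Figure 2 when a wall or the mark of a collinear pin lies just beyond the range. The other cases are as follows.

- An extended port abuts its open door.
- In the AND tile, a horizontal pin may cover (6,5) or (7,5). That shaft is then not raised, so the other one is. Thus the pin abuts a vertical pin.
- In the OR tile, the pin marked at (4,2), when fully up, abuts H in row 4. When H is in row 4, it abuts D in row 5. When D is in row 4, it abuts H in row 3.
- In the OR tile, NW may be retracted. Then either D lies in row 4, where the port abuts it, or D covers (5,5). In the latter case the right shaft is not raised, so the left one is. The port then abuts H, which lies on a vertical strut between walls.

This proves the claim. A mover that leaves its range would therefore push another out of its range, farther along in the same direction. There are finitely many movers, so this cannot happen, and q is tidy. ∎

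**Theorem 12.** *Sliding Blocks and the Warehouseman's Problem are PSPACE-hard, even when all blocks are 1 × 2.*

**Proof:** Say that a tidy packing *represents* a configuration if each edge's door is open for its head, all spare doors are open, and every nonblank tile is in a pose. By Lemma 10 and the table, each configuration has such a packing, computable in polynomial time.

The poses that a configuration permits at a tile are consecutive. If an AND tile permits the first and third, then all four of its doors are open. An OR tile never permits both, because it is protected or plugged. By Lemma 10, all packings representing one configuration can therefore be reached from one another.

To simulate a move that turns an edge away from a vertex v, put the tile of v in a pose permitted after the move. This pose is also permitted before the move. Any ports at the edge's door are now retracted, and we slide the door across. So connected configurations have mutually reachable packings.

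For the converse, let p be any tidy packing. Let S(p) be the set of orientations in which each edge whose door is open for an endpoint points to that endpoint. The remaining edges are unrestricted. By Lemma 9, all members of S(p) are configurations, so they are connected to one another.

If q is tidy and close enough to p, then every door open for a tile in q is open for it in p. Hence S(p) ⊆ S(q). By Lemma 11, the connected class of configurations containing S(p) is thus locally constant, and therefore constant, along any motion. If p represents C, then S(p) = {C}.

It follows that packings representing two configurations are mutually reachable exactly when the configurations are connected. By Theorem 6, the Warehouseman's Problem is PSPACE-hard.

For Sliding Blocks, reduce from configuration-to-edge, and ask whether the door of the target edge can move. If the edge can be reversed, the door can move. If the door has moved at all in a reachable packing p, then S(p) contains a reachable configuration with the edge reversed. ∎

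## 5 Conclusion

With arbitrary monotone constraints, both a polynomial-space computation and a crossing have direct descriptions, and Lemma 2 turns each description into a working gadget.

We have not revisited the other consequences drawn in [3]: the refinement to polyhedral graphs, and the reductions to Rush Hour, Sokoban, and Sliding Tokens. They need only the statement of Theorem 8, so they apply unchanged.

## References

[1] G. W. Flake and E. B. Baum. Rush Hour is PSPACE-complete, or "Why you should generously tip parking lot attendants". *Theoretical Computer Science* 270, 2002.

[2] P. Gopalan, P. G. Kolaitis, E. Maneva, and C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM Journal on Computing* 38, 2009. arXiv:cs/0609072.

[3] R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343, 2005. arXiv:cs/0205005.

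[4] S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. *STOC*, 2024. arXiv:2401.00474.

[5] J. E. Hopcroft, J. T. Schwartz, and M. Sharir. On the complexity of motion planning for multiple independent objects; PSPACE-hardness of the "Warehouseman's Problem". *International Journal of Robotics Research* 3, 1984.

[6] MIT Hardness Group, Z. Abel, E. D. Demaine, J. Diomidova, J. Li, and Z. Zhou. Planar graph orientation frameworks, applied to KPlumber and polyomino tiling. arXiv:2603.03488, 2026.

[7] N. Ohsaka. Gap preserving reductions between reconfiguration problems. *STACS*, 2023. arXiv:2212.04207.

[8] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4, 1970.

[9] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing* 16, 1987.

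[10] T. C. van der Zanden. Parameterized complexity of graph constraint logic. *IPEC*, 2015. arXiv:1509.02683.

[11] M. Wrochna. Reconfiguration in bounded bandwidth and treedepth. arXiv:1405.0847, 2014.
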